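\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\renewcommand{\th}{\theta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1.}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\bigskip}
\newcommand{\pf}{\noindent{\it\bfseries Proof.}\ }

\begin{document}

\title{Sharp Gromov--Hausdorff estimates for quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel showed that the quantum tori $A_\th$, metrized by a length function
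on the ordinary torus, vary continuously with $\th$ for quantum
Gromov--Hausdorff distance. We find the size of this distance. For any flat
metric it lies between two constant multiples of the square root of the
distance between the parameters, taken modulo the evident symmetries. This
holds in every dimension and uniformly over all pairs of parameters, and
there is a corresponding result for the quantum propinquity. For more
general length functions the square root is replaced by an isoperimetric
quantity.
\end{abstract}

\maketitle

\section{Introduction}

If two coordinates have a commutator of size $\hbar$, then the uncertainty
principle leads one to expect that the geometry which they describe is
blurred at lengths of order $\sqrt\hbar$. Rieffel's quantum
Gromov--Hausdorff distance, $\dist_q$, gives a way of asking whether such an
expectation is correct. The main theorem of \cite{R} (theorem 9.2) says that
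the quantum tori $A_\th$, with the Lip-norms coming from one length
function on $\T^d$, depend continuously on the skew-symmetric matrix $\th$.
It leaves open how large $\dist_q(A_\th,A_\psi)$ is, and even when it is
non-zero.

The purpose of this article is to answer these questions. In the simplest
case, that of the rotation algebras with the Euclidean length function, the
answer is that there is a constant $c>0$ such that
\[
c\,|s-t|^{1/2}\le \dist_q(A_s,A_t)\le \tfrac12|s-t|^{1/2}
\qquad\text{for all } s,t\in[0,\tfrac12].
\]
So the square root governs the distance at every value of the parameter,
rational or not, and not just at the commutative torus. We prove a
two-sided estimate of this kind for every $d$ and every flat Riemannian or
Finsler metric, both for $\dist_q$ and for Latr\'emoli\`ere's quantum
propinquity \cite{L1}. For an arbitrary continuous length function we obtain
an explicit modulus of continuity, and we show that it can never be better
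than a square root. Our modulus is locally sharp, up to constants, whenever
the length function is comparable near the identity to one which increases
along rays.

Rieffel's theorem has been strengthened in several directions. Continuity
of the quantum tori is known for the order-unit distance of Li \cite{Li},
for the matricial distance \cite{KL}, for the propinquity \cite{L1},
\cite{L2}, and for the spectral propinquity \cite{L3}. Junge, Rezvani and
Zeng \cite{JRZ} treat Lip-norms coming from semigroups, and Chattopadhyay and
Joardar \cite{CJ} have recently treated twisted crossed products. As regards
the deformation parameter these are convergence theorems. We know of no
earlier determination of the rate, and of no earlier lower bound valid for
all parameters.

The closest quantitative work concerns a different distance, which measures
how near to each other the standard \emph{generators} of $A_\th$ and
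$A_\psi$ can be placed on one Hilbert space. Haagerup and R{\o}rdam
\cite{HR} showed that for $d=2$ it has order $|\th-\psi|^{1/2}$, from above
and from below, and Gao \cite{G} extended the upper bound to all $d$.
Gerhold and Shalit \cite{GS}, and Gerhold, Pandey, Shalit and Solel
\cite{GPSS}, approached these matters by means of dilations built from Weyl
unitaries. Our upper estimate starts from their device. What must be added
is uniform control of all Lipschitz elements. The lower estimate, which
takes up most of our work, meets a more serious obstacle. A small value of
$\dist_q$ provides only an approximate matching of two state spaces, which is
not required to respect either the generators or the product.

The paper is arranged as follows. In Section~2 we fix notation and state the
main theorem. Section~3 recalls the two distances and extracts from them the
information which we will use. The upper estimate is proved in Section~4.
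The next three sections prepare for the lower estimate. In Section~5 we show
that an isometric isomorphism of quantum tori can be deformed into one which
permutes the Fourier modes. Section~6 concerns a numerical invariant of
almost commuting unitaries. In Section~7 we use an ultraproduct to recover
the product from the order, for all frequencies which are small compared
with the reciprocal of the distance. These pieces are assembled in
Section~8, and in Section~9 we draw the consequences described above.

\section{Quantum tori}

Fix $d\ge2$. Let $\Theta$ be the space of real skew-symmetric $d\times d$
matrices, with the operator norm, and let $\Theta_\Z$ consist of those with
integer entries. We write $e(t)=\exp(2\pi it)$, we write $|x|$ for the
Euclidean norm on $\R^d$, and $e_1,\dots,e_d$ for the standard basis. For
$\th\in\Theta$ let $A_\th$ be the universal $C^*$-algebra generated by
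unitaries $u_p$, $p\in\Z^d$, such that
\[
u_pu_q=\s_\th(p,q)u_{p+q},\qquad \s_\th(p,q)=\exp(i\pi\,p\cdot\th q).
\]
Then $u_pu_q=e(p\cdot\th q)u_qu_p$. The group $G=\R^d/\Z^d$ acts by
$\a_x(u_p)=e(p\cdot x)u_p$. The eigenspaces of $\a$ are the lines
${\mathbb C}u_p$, and averaging over $G$ gives a faithful tracial state,
$\tau$.

Throughout, $\ell$ is a continuous length function on $G$. Thus $\ell$ is
even, subadditive, and strictly positive except at $0$, where it vanishes.
We also view it as a periodic function on $\R^d$. On each $A_\th$ set
\[
L(a)=\sup\{\|\a_x(a)-a\|/\ell(x): x\in G,\ x\ne0\}.
\]
This is lower semi-continuous, invariant under $\a$ and under adjoints, and
satisfies the Leibniz inequality. On the self-adjoint elements where it is
finite it is a Lip-norm, and $\{a=a^*:\|a\|\le1,\ L(a)\le1\}$ is compact
(theorem 4.5 and section 8 of \cite{R}). The number
\[
\l(p)=L(u_p)=\sup_{x\ne0}|e(p\cdot x)-1|/\ell(x)
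\]
does not depend on $\th$, and is subadditive in $p$.

Let $Q=[-\frac12,\frac12]^d$. There is a $c_0>0$ such that
$$
\ell(x)\ge c_0|x|\qquad\text{for }x\in Q. \leqno(2.1)
$$
Indeed, $\ell$ is bounded away from $0$ on $\{x\in Q:|x|\ge\frac14\}$, and
for $0<|x|<\frac14$ we use $\ell(x)\ge\ell(kx)/k$ with an integer $k$ such
that $\frac14\le k|x|\le\frac12$. In particular $\l(p)$ is finite. On taking
$x=p/(2|p|^2)$ we see that $\l(p)\to\infty$ as $|p|\to\infty$. Hence
\[
F=\{g\in GL_d(\Z):\l(gp)=\l(p)\text{ for all }p\in\Z^d\}
\]
is a finite group. We set
\[
\cO(\psi)=\{g^T\psi g+N: g\in F,\ N\in\Theta_\Z\},\qquad
\cO^\pm(\psi)=\cO(\psi)\cup-\cO(\psi).
\]

These sets are suggested by three kinds of symmetry. First, if
$N\in\Theta_\Z$, then $u_p\mapsto(-1)^{\sum_{j<k}N_{jk}p_jp_k}u_p$ is an
isomorphism of $A_{\psi+N}$ onto $A_\psi$ which preserves $L$. Second,
$u_p\mapsto u_{gp}$ is an isomorphism of $A_{g^T\psi g}$ onto $A_\psi$,
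which preserves $L$ if $\ell\circ g^T=\ell$. (For flat metrics the $g$ with
this property are exactly the elements of $F$, as we will see in
Section~9.) Third, $u_p\mapsto u_p$ defines an $L$-preserving
$*$-anti-isomorphism of $A_{-\psi}$ onto $A_\psi$. This last is an order
isomorphism, and so $\dist_q$ does not distinguish $\psi$ from $-\psi$.

We now introduce the quantity which measures the distance. For
$x,y\in\R^d$ let $x\wedge y=xy^T-yx^T\in\Theta$.

\head{2.2 DEFINITION} A \emph{gauge} is a continuous subadditive function
$\g:\R^d\to[0,\infty)$ which vanishes exactly at $0$ and satisfies
$\g(sx)\le\g(x)$ for $|s|\le1$. For $\eta\in\Theta$ we set
\[
m_\g(\eta)=\inf\Big\{\sum_i\big(\g(x_i)+\g(y_i)\big):
\eta=\sum_i x_i\wedge y_i\Big\},
\]
the sums being finite.

\bigskip
So $2m_\g(\eta)$ is the least total perimeter of a family of parallelograms
whose oriented areas add up to $\eta$. Any gauge satisfies
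$\g(sx)\le(1+|s|)\g(x)$ for all real $s$, and it follows that
$\g(x)\ge c_1\min(|x|,1)$ for some $c_1>0$. Hence
$\|\eta\|\le(m_\g(\eta)/c_1)^2$ whenever $m_\g(\eta)<c_1$. In the other
direction we can use $\eta=\sum_{j<k}\eta_{jk}e_j\wedge e_k$, dividing each
coefficient evenly between the two factors. We find that $m_\g$ is bounded
on bounded sets, and that $m_\g(\eta)\to0$ if and only if $\eta\to0$.

\head{2.3 EXAMPLE} Let $\g(x)=\sum_j|x_j|^{a_j}$ with $0<a_j\le1$, and let
$b_{jk}=a_j^{-1}+a_k^{-1}$. Then $m_\g(\eta)$ lies between two constant
multiples of $\max_{j<k}|\eta_{jk}|^{1/b_{jk}}$. For the upper bound write
$\eta_{jk}e_j\wedge e_k=\pm(r^{1/a_j}e_j)\wedge(r^{1/a_k}e_k)$ with
$r^{b_{jk}}=|\eta_{jk}|$. For the lower bound, given a decomposition of
$\eta$, let $r_i=\g(x_i)+\g(y_i)$ and note that
$|\eta_{jk}|\le2\sum_ir_i^{b_{jk}}\le2(\sum_ir_i)^{b_{jk}}$. In particular,
if $\g$ is the $a$-th power of any norm, $0<a\le1$, then $m_\g(\eta)$ lies
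between two constant multiples of $\|\eta\|^{a/2}$.

\bigskip
We denote the quantum propinquity by $\Lambda$. Our main theorem is the
following.

\begin{stmt}{2.4 THEOREM}
Let $\ell$ be a continuous length function on $G$, and let $\g$ be a gauge.
\begin{itemize}
\item[a)] If $\ell\le\g$ on $\R^d$, then for all $\th,\psi\in\Theta$
\[
\dist_q(A_\th,A_\psi)\le2m_\g(\th-\psi),\qquad
\Lambda(A_\th,A_\psi)\le5m_\g(\th-\psi).
\]
\item[b)] If $\g\le\ell$ on $Q$, then there is a $c>0$ such that for all
$\th,\psi\in\Theta$
\begin{align*}
\dist_q(A_\th,A_\psi)&\ge c\inf\{m_\g(\th-\psi'):\psi'\in\cO^\pm(\psi)\},\\
\Lambda(A_\th,A_\psi)&\ge c\inf\{m_\g(\th-\psi'):\psi'\in\cO(\psi)\}.
\end{align*}
\end{itemize}
\end{stmt}

Both parts apply to every $\ell$. In a) we can take
$\g(x)=\max_{0\le s\le1}\ell(sx)$, and this gives theorem 9.2 of \cite{R}
with an explicit modulus. In b) we can take $\g(x)=c_0|x|$, by (2.1).

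\section{Bridges and couplings}

Let $A$ and $B$ be unital $C^*$-algebras with Lip-norms, both denoted by
$L$. Let $\Lip(A)$ be the space of self-adjoint elements on which $L$ is
finite. The state space $S(A)$ carries the metric
$\rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\Lip(A),\ L(a)\le1\}$. By
definition \cite{R}, $\dist_q(A,B)$ is the infimum of the Hausdorff distances
between $S(A)$ and $S(B)$ for $\rho_M$, where $M$ runs over the Lip-norms on
$\Lip(A)\oplus\Lip(B)$ whose two quotient seminorms are the given ones.

For the propinquity \cite{L1} one considers lower semi-continuous Lip-norms
which satisfy the Leibniz inequality for the Jordan product and for the Lie
product $\{a,a'\}=(aa'-a'a)/2i$. A \emph{bridge} from $A$ to $B$, in
Latr\'emoli\`ere's sense, consists of unital embeddings $J,J'$ of $A,B$ into
a unital $C^*$-algebra $D$, and an element $\omega\in D$ for which the set
\[
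S_\omega=\{\varphi\in S(D):\varphi(z\omega)=\varphi(\omega z)=\varphi(z)
\text{ for all }z\in D\}
\]
is not empty. Its \emph{length} is the infimum of the numbers $t$ with these
two properties:
\begin{itemize}
\item[i)] $S_\omega\circ J$ and $S_\omega\circ J'$ are $t$-dense in $S(A)$
and $S(B)$ respectively.
\item[ii)] For each $a\in\Lip(A)$ with $L(a)\le1$ there is a $b\in\Lip(B)$
with $L(b)\le1$ and $\|J(a)\omega-\omega J'(b)\|\le t$, and for each such $b$
there is such an $a$.
\end{itemize}
Then $\Lambda(A,B)$ is the infimum of the total lengths of finite chains of
bridges leading from $A$ to $B$ through spaces of the same kind. Both
$\dist_q$ and $\Lambda$ satisfy the triangle inequality.

The next definition lets us treat the two lower estimates together. We write
$\max(a)$ for the largest point of the spectrum of $a$, and $\vee$ for the
maximum of numbers.

\head{3.1 DEFINITION} An \emph{$\e$-coupling} of $A$ and $B$ is a seminorm
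$M$ on $\Lip(A)\oplus\Lip(B)$ such that:
\begin{itemize}
\item[1)] $M(1,1)=0$, and $L(a)\vee L(b)\le M(a,b)$.
\item[2)] For each $a$ and each $\d>0$ there is a $b$ with
$M(a,b)\le L(a)+\d$, and likewise with $A$ and $B$ exchanged.
\item[3)] $|\max(a)-\max(b)|\le\e M(a,b)$.
\end{itemize}
We call it a \emph{Lie} $\e$-coupling if in addition, for $r=M(a,b)$ and
$r'=M(a',b')$,
\begin{itemize}
\item[4)] $M(\{a,a'\},\{b,b'\})\le r\|a'\|+r'\|a\|+2\e rr'$.
\end{itemize}

\bigskip
Condition 3, applied to $\pm(a,b)$, gives
$\big|\|a\|-\|b\|\big|\le\e M(a,b)$. The following lemma is a repackaging of
estimates of the kind used in \cite{R} and \cite{L1}.

\begin{stmt}{3.2 LEMMA}
If $\dist_q(A,B)<\e$, there is an $\e$-coupling of $A$ and $B$. If
$2\Lambda(A,B)<\e$, there is a Lie $\e$-coupling.
\end{stmt}

\pf In the first case take a Lip-norm $M$ as in the definition of $\dist_q$,
giving Hausdorff distance less than $\e$. Conditions 1 and 2 are clear.
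Choose $\mu\in S(A)$ with $\mu(a)=\max(a)$, and $\nu\in S(B)$ within $\e$ of
it. Then $\max(a)\le\nu(b)+\e M(a,b)\le\max(b)+\e M(a,b)$, and Condition 3
follows by symmetry.

In the second case take bridges $(J_j,J'_j,\omega_j)$ from $C_{j-1}$ to
$C_j$, for $1\le j\le k$, of lengths less than $t_j$, where $C_0=A$, $C_k=B$
and $2\sum t_j<\e$. By the size of a string $(c_0,\dots,c_k)$, with
$c_j\in\Lip(C_j)$, we mean the largest of all the numbers $L(c_j)$ and
$t_j^{-1}\|J_j(c_{j-1})\omega_j-\omega_jJ'_j(c_j)\|$. Let $M(a,b)$ be the
infimum of the sizes of the strings from $a$ to $b$. Condition 1 is clear,
and Condition 2 follows from ii).

Consider a string of size $r$. By i), for $\mu\in S(C_{j-1})$ there is a
$\varphi\in S_{\omega_j}$ such that
\[
\mu(c_{j-1})\le\varphi(J_j(c_{j-1})\omega_j)+t_jr
\le\varphi(\omega_jJ'_j(c_j))+2t_jr\le\max(c_j)+2t_jr.
\]
With the symmetric inequality this gives
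$|\max(c_{j-1})-\max(c_j)|\le2t_jr$. We obtain Condition 3, and also
$\|c_j\|\le\|c_0\|+\e r$ for all $j$. Now the Leibniz inequality holds for
each $L$, and for each map $(c,c')\mapsto J_j(c)\omega_j-\omega_jJ'_j(c')$,
since the latter is a derivation. So the termwise Lie product of strings of
sizes $r,r'$ which start at $a,a'$ has size at most
$r(\|a'\|+\e r')+r'(\|a\|+\e r)$. This gives Condition 4.\qed

\section{The upper estimate}

We change the parameter by one parallelogram at a time, so that a single
harmonic oscillator is all that we need. For $s,t\in\R$ let $W(s,t)$ be the
Weyl unitary on $L^2(\R)$,
\[
(W(s,t)f)(r)=e(tr+st/2)f(r+s).
\]
Let $\Omega(r)=2^{1/4}\exp(-\pi r^2)$, let $\varphi$ be the vector state of
$\Omega$, and let $P$ be the projection onto ${\mathbb C}\Omega$. We use
three standard formulas \cite{Fo}, each of which is a direct computation:
\begin{align*}
W(s,t)W(s',t')&=\exp(i\pi(st'-ts'))W(s+s',t+t'),\\
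\varphi(W(s,t))&=\exp(-\pi(s^2+t^2)/2),\\
P&=\iint\exp(-\pi(s^2+t^2)/2)W(s,t)\,ds\,dt.
\end{align*}
The last integral converges in the strong operator topology.

\begin{stmt}{4.1 PROPOSITION}
Suppose that $\th-\psi=x\wedge y$. Then
\[
\dist_q(A_\th,A_\psi)\le\d:=\iint\ell(sx+ty)\exp(-\pi(s^2+t^2))\,ds\,dt.
\]
If $\g$ is a gauge with $\ell\le\g$, and $h=\g(x)+\g(y)$, then $\d\le2h$ and
$\Lambda(A_\th,A_\psi)\le5h$.
\end{stmt}

\pf Let $V_p=W(p\cdot x,p\cdot y)$, so that
$V_pV_q=\s_{\th-\psi}(p,q)V_{p+q}$. Let $D$ be the spatial tensor product
$A_\psi\otimes B(L^2(\R))$. There is a homomorphism $J:A_\th\to D$ with
$J(u_p)=u_p\otimes V_p$, and it is injective because
$(\tau\otimes\varphi)\circ J=\tau$. In the manner of \cite{GS} and
\cite{GPSS} we compress to the vacuum, setting
$T=(\id\otimes\varphi)\circ J$. This is a unital completely positive map
from $A_\th$ to $A_\psi$, and
$$
T(u_p)=\exp\big(-\pi((p\cdot x)^2+(p\cdot y)^2)/2\big)u_p. \leqno(4.2)
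$$
Since $\psi-\th=y\wedge x$, the same formula defines a unital completely
positive map $T'$ from $A_\psi$ to $A_\th$. Both maps are contractions which
commute with $\a$, and so they do not increase $L$. By evaluating on the
$u_p$ we see that $T'T$ and $TT'$ are both given by
$\iint\exp(-\pi(s^2+t^2))\a_{sx+ty}\,ds\,dt$. Therefore
$$
\|T'Ta-a\|\le\d L(a),\qquad\|TT'b-b\|\le\d L(b). \leqno(4.3)
$$

The passage from such a pair of maps to $\dist_q$ is familiar; compare
\cite{R2} and \cite{vS}. For $\d'>\d$ let
\[
N(a,b)=(\|Ta-b\|\vee\|a-T'b\|)/\d'.
\]
This seminorm is continuous, and vanishes at $(1,1)$ but not at $(1,0)$. By
(4.3), $L(Ta)\vee N(a,Ta)\le L(a)$ and $L(T'b)\vee N(T'b,b)\le L(b)$.
Theorem 5.2 of \cite{R} says that under these conditions
$M(a,b)=L(a)\vee L(b)\vee N(a,b)$ is a Lip-norm with the required
quotients. For $\rho_M$, each $\mu\in S(A_\th)$ is within $\d'$ of
$\mu\circ T'$, and each $\nu\in S(A_\psi)$ is within $\d'$ of $\nu\circ T$.
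This proves the first assertion. Since
$\ell(sx+ty)\le(1+|s|)\g(x)+(1+|t|)\g(y)$, we have
$\d\le(1+1/\pi)h\le2h$.

For the propinquity we use $J$ together with $J'(b)=b\otimes1$ and
$\omega=1\otimes P$. For $\nu\in S(A_\psi)$ the state $\nu\otimes\varphi$
lies in $S_\omega$, and it restricts to $\nu$ on $A_\psi$ and to
$\nu\circ T$ on $A_\th$. Each $\mu\in S(A_\th)$ is within $\d$ of
$(\mu\circ T')\circ T$. So property i) of Section~3 holds with $t=2h$. Next,
conjugation by $1\otimes W(s,t)$ carries $J(a)$ to $J(\a_{sy-tx}(a))$, as
one checks on the $u_p$. The integral formula for $P$ then gives
\begin{align*}
\|[J(a),\omega]\|
&\le L(a)\iint\ell(sy-tx)\exp(-\pi(s^2+t^2)/2)\,ds\,dt\\
&\le(2+2\sqrt2/\pi)hL(a)\le3hL(a).
\end{align*}
But $\omega J(a)\omega=\omega J'(Ta)$, and so
$\|J(a)\omega-\omega J'(Ta)\|\le3hL(a)$. When we take $a=T'b$ and use (4.3),
we get $\|J(T'b)\omega-\omega J'(b)\|\le5hL(b)$. Thus ii) holds with
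$t=5h$.\qed

\bigskip
Part a) of Theorem 2.4 follows from this proposition and the triangle
inequalities.

\section{Isometries}

We now start on the lower estimate. We will not need to know all of the
isometries between two quantum tori, but we do need to know them up to
homotopy.

\begin{stmt}{5.1 PROPOSITION}
Let $\Phi:A_\th\to A_\psi$ be a $*$-isomorphism which preserves $L$ on
self-adjoint elements. Then there are a $g\in F$ and a point-norm continuous
path $\{\beta_t\}_{0\le t\le1}$ of automorphisms of $A_\psi$ such that
$\beta_0=\id$ and $\beta_1\Phi(u_p)$ is a scalar multiple of $u_{gp}$ for
every $p$. Moreover $\th-g^T\psi g\in\Theta_\Z$.
\end{stmt}

\pf Let $K$ be the group of automorphisms of $A_\psi$ which preserve $L$ on
self-adjoint elements. It acts isometrically on the compact set
$\{a=a^*:\|a\|\le1,\ L(a)\le1\}$, whose span is dense. By the
Arzel\`a--Ascoli theorem and the lower semi-continuity of $L$, it is compact
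for the point-norm topology. (Compare proposition 6.6 of \cite{R}.) It
contains the two tori $G_1=\a(G)$ and $G_2=\Phi\a(G)\Phi^{-1}$.

We claim that $K$ is a Lie group. Each isotypic projection for the action of
$K$ on $A_\psi$ commutes with $G_1$, and so sends $u_p$ either to $u_p$ or
to $0$. By the Peter--Weyl theorem these projections cannot all annihilate
$u_p$. So $u_p$ lies in one isotypic component, and its $K$-orbit spans a
finite-dimensional space. The orbits of the generators
$u_{e_1},\dots,u_{e_d}$ therefore span a faithful finite-dimensional
representation of $K$, and the claim follows.

An automorphism which commutes with $\a$ multiplies each $u_p$ by a scalar,
and these scalars form a character of $\Z^d$. So it is one of the $\a_x$.
This holds in $A_\th$ as well as in $A_\psi$, and so $G_1$ and $G_2$ are both
maximal tori in the identity component $K_0$ of $K$. Maximal tori in a
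compact connected Lie group are conjugate. Choose $\beta_1\in K_0$ with
$\beta_1G_2\beta_1^{-1}=G_1$, and join it to the identity by a path in
$K_0$.

Now $\beta_1\Phi$ intertwines the two actions of $G$, up to a continuous
automorphism of $G$. Hence it carries eigenspaces to eigenspaces, and
$\beta_1\Phi(u_p)=z_pu_{gp}$ for some $g\in GL_d(\Z)$ and scalars $z_p$ of
modulus $1$. For $p\ne0$ the spectrum of $u_p$ is invariant under rotations,
so that $\|\operatorname{Re}(zu_p)\|=|z|$ for every complex $z$. Thus
$L(\operatorname{Re}(zu_p))=|z|\l(p)$. It follows that $\l(gp)=\l(p)$, that
is, $g\in F$. Finally, comparison of commutators gives
$e(p\cdot\th q)=e(gp\cdot\psi gq)$ for all $p$ and $q$.\qed

\section{Almost commuting unitaries}

In this section $B$ is any unital $C^*$-algebra with a tracial state $\tau$.
For unitaries $v,w\in B$ and a scalar $\zeta$ of modulus $1$ we call
$\|vw-\zeta wv\|$ the \emph{$\zeta$-defect} of $(v,w)$. When it is less than
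$1$ we set
\[
I_\zeta(v,w)=\frac1{2\pi i}\,\tau\big(\log(\bar\zeta\,vwv^*w^*)\big),
\]
using the principal logarithm. This is a form of the invariant studied by
Exel and Loring \cite{EL} and by Exel \cite{E}, and its properties are those
of the de la Harpe--Skandalis determinant \cite{HS}. It is real, it is
unchanged when $v$ and $w$ are multiplied by scalars, and
\[
|I_\zeta(v,w)|\le1/6,\qquad I_{\bar\zeta}(w,v)=-I_\zeta(v,w).
\]
What matters for us is that approximate hypotheses lead to exact identities.

\begin{stmt}{6.1 LEMMA}
Suppose that $(v,w)$ has $\zeta$-defect less than $1/10$.
\begin{itemize}
\item[a)] If $v',w'$ are unitaries with $\|v-v'\|<1/10$ and
$\|w-w'\|<1/10$, then $I_\zeta(v',w')=I_\zeta(v,w)$.
\item[b)] If $(v',w)$ has $\zeta'$-defect less than $1/10$, then
\[
I_{\zeta\zeta'}(vv',w)=I_\zeta(v,w)+I_{\zeta'}(v',w).
\]
\end{itemize}
\end{stmt}

\pf For a smooth path of unitaries with $\|k_t-1\|<1$, the power series of
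the logarithm and the trace property give
$\frac{d}{dt}\tau(\log k_t)=\tau(k_t^{-1}\dot k_t)$. The right-hand side
makes sense for any smooth path of unitaries, and it is additive for
pointwise products of paths.

For a), let $v_t=v\exp(t\log(v^*v'))$, and define $w_t$ in the same way.
These paths stay within $1/10$ of $v$ and $w$, so the $\zeta$-defect of
$(v_t,w_t)$ stays below $1/2$. For $k_t=\bar\zeta v_tw_tv_t^{-1}w_t^{-1}$
additivity gives $\tau(k_t^{-1}\dot k_t)=0$.

For b), let $k=\bar\zeta vwv^*w^*$ and
$k'=v(\bar\zeta'v'wv'^*w^*)v^*$. The unitary which defines the left-hand
side is $k'k$. On differentiating along $\exp(t\log k')\exp(t\log k)$ we
obtain $\tau(\log(k'k))=\tau(\log k')+\tau(\log k)$.\qed

\bigskip
We deduce that the larger the set of frequencies on which an approximate
projective representation is defined, the smaller its invariants must be.

\begin{stmt}{6.2 KEY LEMMA}
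Let $\|\cdot\|_*$ be a norm on $\R^d$ with $\|e_j\|_*\le1/d$ for all $j$, and
let $E=\{p\in\Z^d:\|p\|_*\le3\}$. Let $\th\in\Theta$, and let $w_p$, for
$p\in E$, be unitaries in $B$ such that
\begin{align*}
\|w_pw_q-e(p\cdot\th q)w_qw_p\|&<1/10&&\text{for }p,q\in E,\\
\|w_pw_q-\s_\th(p,q)w_{p+q}\|&<1/10&&\text{for }p,q,p+q\in E.
\end{align*}
Define $\kappa\in\Theta$ by $\kappa_{jk}=I_{e(\th_{jk})}(w_{e_j},w_{e_k})$.
Then $|\xi\cdot\kappa\xi'|\le1/6$ for all $\xi,\xi'\in\R^d$ with
$\|\xi\|_*\le1$ and $\|\xi'\|_*\le1$.
\end{stmt}

\pf For $p,q\in E$ let $c(p,q)=I_{e(p\cdot\th q)}(w_p,w_q)$, so that
$c(q,p)=-c(p,q)$. Suppose that $p,p',p+p',q\in E$. By Lemma 6.1a we may
replace $w_{p+p'}$ by a scalar multiple of $w_pw_{p'}$ when computing
$c(p+p',q)$. Lemma 6.1b then gives
\[
c(p+p',q)=c(p,q)+c(p',q).
\]
In particular $c(0,q)=0$ and $c(-e_j,q)=-c(e_j,q)$.

A vector whose coordinates lie in $[-1,1]$ has $\|\cdot\|_*$-norm at most
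$1$. Let $p\in\Z^d$ with $\|p\|_*\le2$. Round the coordinates of $sp$ toward
zero as $s$ runs from $0$ to $1$, making any simultaneous jumps one at a
time. This produces a path from $0$ to $p$ with steps $\pm e_j$, each of
whose points differs from some $sp$ by at most $1$ in every coordinate. So
the path lies in $E$, and $c(p,q)=\sum_jp_jc(e_j,q)$. By skew-symmetry,
$c(p,q)=p\cdot\kappa q$ for all lattice points $p,q$ of norm at most $2$.
For these points, then, $|p\cdot\kappa q|\le1/6$. Finally, a real vector of
norm at most $1$ is a convex combination of the vertices of a unit lattice
cube containing it, and these vertices have norm at most $2$.\qed

\section{Ultraproducts}

To apply Lemma 6.2 we must produce unitaries from a coupling, although a
coupling refers only to the order. Fix a free ultrafilter on the positive
integers. In this section and the next, limits in $n$ are taken along it,
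and ``for most $n$'' means for all $n$ in some member of it. Let $\{\th_n\}$
and $\{\psi_n\}$ be bounded sequences in $\Theta$, with limits $\th$ and
$\psi$. Let $M_n$ be an $\e_n$-coupling of $A_{\th_n}$ and $A_{\psi_n}$,
where $\e_n>0$ and $\lim\e_n=0$.

The ultraproduct of the $A_{\th_n}$ is the $C^*$-algebra of bounded
sequences modulo those with $\lim\|a_n\|=0$. We write $[a_n]$ for the class
of a sequence; it is enough that $a_n$ be given, and bounded, for most $n$.
By the Leibniz inequality the classes of sequences with $\lim\e_nL(a_n)=0$
form a unital $*$-subalgebra. Let $\cA$ be its closure, and define $\cB$ in
the same way from the $A_{\psi_n}$. It is essential that we allow $L(a_n)$
to be unbounded here.

\begin{stmt}{7.1 PROPOSITION}
There is a unital Jordan $*$-isomorphism $\Phi$ of $\cA$ onto $\cB$ such
that $\Phi([a_n])=[b_n]$ whenever $\{a_n\}$ and $\{b_n\}$ are bounded
self-adjoint sequences with $\lim\e_nM_n(a_n,b_n)=0$. If the $M_n$ are Lie
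couplings, then $\Phi$ is multiplicative.
\end{stmt}

\pf By Condition 1 of Definition 3.1 the pairs $([a_n],[b_n])$ in question
form a real subspace of $\cA\oplus\cB$ which contains $(1,1)$. Given a
bounded self-adjoint sequence with $\lim\e_nL(a_n)=0$, Condition 2 provides
$b_n$ with $M_n(a_n,b_n)\le L(a_n)+1$, and by Condition 3 we have
$\|b_n\|\le\|a_n\|+1$ for most $n$. The same is true in the other
direction. So our subspace projects onto dense subspaces of the self-adjoint
parts of $\cA$ and $\cB$. By Condition 3 each of its elements $(a,b)$
satisfies $\max(\pm a)=\max(\pm b)$. It is therefore the graph of an
isometry, which extends to a unital order isomorphism $\Phi$ of $\cA$ onto
$\cB$. By a theorem of Kadison \cite{K}, a unital order isomorphism between
$C^*$-algebras preserves the Jordan product. If Condition 4 holds, our
subspace is closed under Lie products, and so $\Phi$ preserves these
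also.\qed

\bigskip
A Jordan isomorphism can be multiplicative on one summand and
anti-multiplicative on another. The connectedness of $G$ prevents this.

\begin{stmt}{7.2 LEMMA}
The only central projections of $\cB$ are $0$ and $1$.
\end{stmt}

\pf Let $z=[z_n]$ be a central projection, with $z_n$ self-adjoint. The
function $f_n(x)=\|\a_x(z_n)-z_n\|$ is continuous on $G$ and vanishes at
$0$. If its maximum exceeds $1/4$ for most $n$, choose $x_n$ with
$f_n(x_n)=1/4$. Since $\a$ preserves $L$, the automorphism of the
ultraproduct defined by $\{\a_{x_n}\}$ preserves $\cB$. So
$[\a_{x_n}(z_n)]$ is a projection which commutes with $z$ and is at distance
$1/4$ from it. That is impossible. Thus $f_n\le1/4$ for most $n$, and
averaging over $G$ shows that $z$ is within $1/4$ of a scalar. Hence $z$ is
$0$ or $1$.\qed

\bigskip
Let $\Gamma$ be the group of sequences ${\bf p}=\{p_n\}$ in $\Z^d$ with
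$\lim\e_n\l(p_n)=0$. For ${\bf p},{\bf q}\in\Gamma$ set
\[
U_{\bf p}=[u_{p_n}]\in\cA,\qquad W_{\bf p}=\Phi(U_{\bf p}),\qquad
\s({\bf p},{\bf q})=\lim\s_{\th_n}(p_n,q_n).
\]

\begin{stmt}{7.3 PROPOSITION}
Each $W_{\bf p}$ is unitary. Either
$$
W_{\bf p}W_{\bf q}=\s({\bf p},{\bf q})W_{{\bf p}+{\bf q}}
\qquad\text{for all }{\bf p},{\bf q}\in\Gamma, \leqno(7.4)
$$
or the same holds with $\bar\s$ in place of $\s$. For Lie couplings
{\rm(7.4)} holds.
\end{stmt}

\pf Herstein's theorem \cite{H} says that a Jordan homomorphism from a ring
onto a prime ring of characteristic other than $2$ and $3$ is a
homomorphism or an anti-homomorphism. This applies to $\pi\circ\Phi$ for
every irreducible representation $\pi$ of $\cB$. In both cases
$\pi(W_{\bf p})$ is unitary, and so $W_{\bf p}$ is unitary. Moreover $\pi$
sends $Z=W_{\bf p}W_{\bf q}W_{{\bf p}+{\bf q}}^*$ to the scalar
$\s({\bf p},{\bf q})$ in the first case, and to its conjugate in the second.
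If $\s$ takes only real values, we have (7.4). Otherwise choose
${\bf p},{\bf q}$ with $\s({\bf p},{\bf q})$ not real. The corresponding $Z$
is a central unitary with at most two points in its spectrum, and so it is a
scalar by Lemma 7.2. Thus the same case occurs for every $\pi$, and the
dichotomy follows. The last assertion comes from Proposition 7.1.\qed

\bigskip
We now look at the constant sequences in $\Gamma$. The corresponding
$U_p$ satisfy the relations for $A_\th$. The resulting homomorphism from
$A_\th$ to $\cA$ is equivariant for $G$, and it is injective because it
carries $\tau$ to the limit of the traces. We use it to view $A_\th$ as a
subalgebra of $\cA$, and similarly $A_\psi$ as a subalgebra of $\cB$.

\begin{stmt}{7.5 PROPOSITION}
The map $\Phi$ carries $A_\th$ onto $A_\psi$, and preserves $L$ on their
self-adjoint parts. If {\rm(7.4)} holds, this restriction is a
$*$-isomorphism.
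\end{stmt}

\pf We claim that a self-adjoint element $a$ of the ultraproduct lies in
$A_\th$ and has $L(a)\le r$ exactly when it has a self-adjoint
representative with $\lim L(a_n)\le r$.

Suppose that it has one. Let $P_k$ be the operator obtained by integrating
$\a$ against the $k$-th Fej\'er kernel of $G$, and let $\d_k$ be the
integral of $\ell$ against that kernel, so that $\d_k\to0$. As in lemma 8.3
of \cite{R} we have $\|a_n-P_ka_n\|\le\d_kL(a_n)$. But $[P_ka_n]$ is a finite
linear combination of the $U_p$. Hence $a\in A_\th$, and
$\|\a_x(a)-a\|=\lim\|\a_x(a_n)-a_n\|\le r\ell(x)$.

For the converse, write $\th-\th_n$ as a sum of $d(d-1)/2$ terms
$x\wedge y$ whose vectors tend to $0$ with $\th-\th_n$. By composing the
corresponding maps (4.2) we get unital completely positive maps
$T_n:A_\th\to A_{\th_n}$ which do not increase $L$. We have $[T_na]=a$ for
$a=u_p$, and hence for all $a\in A_\th$. This proves the claim, which of
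course applies to $A_\psi$ too.

Given $a\in\Lip(A_\th)$, take a representative with $\lim L(a_n)\le L(a)$,
and choose $b_n$ with $M_n(a_n,b_n)\le L(a_n)+1/n$. Then $\Phi(a)=[b_n]$, so
by the claim $\Phi(a)\in A_\psi$ and $L(\Phi(a))\le L(a)$. The same argument
applies to $\Phi^{-1}$. The first assertion follows by density, and the
second because the $U_p$ span a dense subspace of $A_\th$.\qed

\section{The lower estimate}

We now prove part b) of Theorem 2.4. So let $\g\le\ell$ on $Q$. For small
$r>0$ the set $C_r=\{x\in\R^d:\g(x)\le r\}$ is a compact neighborhood of
$0$, and it shrinks to $\{0\}$ as $r\to0$. For such $r$ we define a norm on
frequencies by
\[
\|\xi\|_r=\max\{|\xi\cdot x|:x\in C_r\}.
\]

\begin{stmt}{8.1 LEMMA}
{\rm a)} If $p\in\Z^d$ and $\|p\|_r\le3$, then $\l(p)\le12\pi/r$.

{\rm b)} If $\eta\in\Theta$ and $|\xi\cdot\eta\xi'|\le1$ whenever
$\|\xi\|_r\le1$ and $\|\xi'\|_r\le1$, then $m_\g(\eta)\le d^2r$.
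\end{stmt}

\pf a) Let $x\in Q$, $x\ne0$. If $\g(x)>r$, then
$|e(p\cdot x)-1|/\ell(x)\le2/r$. Otherwise let $k$ be the integer part of
$r/\g(x)$. Then $kx\in C_r$ and $k\ge r/(2\g(x))$, so that
$|p\cdot x|\le3/k\le6\ell(x)/r$. Now use $|e(t)-1|\le2\pi|t|$.

b) Following Auerbach's classical argument, choose $x_1,\dots,x_d\in C_r$
whose determinant has the largest possible modulus, and let
$\xi_1,\dots,\xi_d$ be the dual basis. By Cramer's rule $\|\xi_j\|_r\le1$.
We have $\eta=\sum_{j<k}\big((\xi_j\cdot\eta\xi_k)x_j\big)\wedge x_k$, and
all $d(d-1)$ of the vectors which appear here lie in $C_r$.\qed

\bigskip
\noindent{\it\bfseries Proof of Theorem 2.4b.} Let $\Delta(\th,\psi)$ denote
the infimum in whichever of the two inequalities we are proving. Neither
side of that inequality changes when elements of $\Theta_\Z$ are added to
$\th$ or $\psi$. So we may keep the parameters in a bounded set, and we see
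that $\Delta$ is bounded. Suppose that no $c$ works. Then there are bounded
sequences $\{\th_n\}$ and $\{\psi_n\}$ such that, with
$\Delta_n=\Delta(\th_n,\psi_n)$, the distance between $A_{\th_n}$ and
$A_{\psi_n}$ is strictly less than $\Delta_n/(2n^2)$. In particular
$\Delta_n>0$. Set
\[
\e_n=\Delta_n/n^2,\qquad r_n=\Delta_n/n.
\]
By Lemma 3.2 there are $\e_n$-couplings $M_n$, which in the case of
$\Lambda$ are Lie couplings. We use the notation of Section~7.

We may assume that (7.4) holds. For $\Lambda$ this is automatic. For
$\dist_q$, if the other alternative occurs we replace each $\th_n$ by
$-\th_n$, and transport $M_n$ by the anti-isomorphism of Section~2. This
conjugates $\s$, and changes neither the $W_{\bf p}$ nor the $\Delta_n$.

Propositions 7.5 and 5.1 now provide $g\in F$, a path $\{\beta_t\}$ of
automorphisms of $A_\psi$, and the matrix $N=\th-g^T\psi g\in\Theta_\Z$. Let
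\[
\eta_n=\th_n-g^T\psi_ng-N.
\]
Then $\lim\eta_n=0$ and $\Delta_n\le m_\g(\eta_n)$. We will bound $\eta_n$
by means of Lemma 6.2, using the norm $\|\cdot\|_{r_n}$. Since $r_n\to0$,
for large $n$ this norm is defined and $\|e_j\|_{r_n}\le1/d$. Let
$E_n=\{p\in\Z^d:\|p\|_{r_n}\le3\}$. By Lemma 8.1a,
$\e_n\l(p)\le12\pi/n$ on $E_n$. So every sequence with $p_n\in E_n$ belongs
to $\Gamma$.

\begin{stmt}{8.2 LEMMA}
For most $n$ there are unitaries $w^n_p\in A_{\psi_n}$, for $p\in E_n$, which
satisfy the hypotheses of Lemma {\rm6.2} for $\th_n$, and are such that
$[w^n_{p_n}]=W_{\bf p}$ whenever $p_n\in E_n$.
\end{stmt}

\pf For $p\in E_n$ choose $b',b''\in\Lip(A_{\psi_n})$ such that
$M_n(\operatorname{Re}u_p,b')$ and $M_n(\operatorname{Im}u_p,b'')$ are at
most $\l(p)+1$, and set $y^n_p=b'+ib''$. These elements are uniformly
bounded, and by Proposition 7.1 we have $[y^n_{p_n}]=W_{\bf p}$ for
\emph{every} choice of $p_n\in E_n$. Choose $p_n$ to maximize
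$\|y^*y-1\|+\|yy^*-1\|$ among the elements $y=y^n_p$. Since $W_{\bf p}$ is
unitary, this maximum has limit $0$. So for most $n$ all of the $y^n_p$ are
invertible, and their unitary parts $w^n_p$ again satisfy
$[w^n_{p_n}]=W_{\bf p}$. In the same way, for each of the two norms in the
hypotheses of Lemma 6.2, choose an admissible pair $(p_n,q_n)$ which
maximizes it. By (7.4) both maxima have limit $0$.\qed

\begin{stmt}{8.3 LEMMA}
For most $n$, the matrix $\kappa_n$ which Lemma {\rm6.2} associates to the
$w^n_p$ is equal to $-\eta_n$.
\end{stmt}

\pf Choose $0=t_0<\dots<t_m=1$ so that the unitaries
$v_{i,j}=\beta_{t_i}\Phi(u_{e_j})\in A_\psi$ satisfy
$\|v_{i,j}-v_{i+1,j}\|<1/10$ for all $i$ and $j$. Note that
$v_{i,j}v_{i,k}=e(\th_{jk})v_{i,k}v_{i,j}$. Represent each $v_{i,j}$ by a
sequence of unitaries $v^n_{i,j}\in A_{\psi_n}$. We can take
$v^n_{0,j}=w^n_{e_j}$, and we can take $v^n_{m,j}$ to be a scalar multiple
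of $u_{ge_j}$.

Fix $j$ and $k$, and let $\zeta_n=e((\th_n)_{jk})$. For most $n$ each of the
finitely many pairs $(v^n_{i,j},v^n_{i,k})$ has $\zeta_n$-defect less than
$1/10$, and consecutive pairs are less than $1/10$ apart. By Lemma 6.1a,
\[
(\kappa_n)_{jk}=I_{\zeta_n}(u_{ge_j},u_{ge_k}),
\]
computed in $A_{\psi_n}$. The unitary whose logarithm occurs on the right is
the scalar $\bar\zeta_n\,e((g^T\psi_ng)_{jk})=e(-(\eta_n)_{jk})$. Since
$\lim\eta_n=0$, the right-hand side is $-(\eta_n)_{jk}$ for most $n$.\qed

\bigskip
We return to the proof of the theorem. By Lemmas 6.2 and 8.3, for most $n$
the matrix $\eta_n$ satisfies the hypothesis of Lemma 8.1b with $r=r_n$.
Consequently
\[
0<\Delta_n\le m_\g(\eta_n)\le d^2r_n=d^2\Delta_n/n
\]
for most $n$. This is false as soon as $n>d^2$, and so the proof of
Theorem 2.4 is complete.\qed

\section{Flat metrics and other examples}

Let $\|\cdot\|_{\mathfrak g}$ be any norm on the Lie algebra $\R^d$, let
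$0<a\le1$, and let
$$
\ell(x)=\min\{\|x-n\|_{\mathfrak g}^a:n\in\Z^d\}. \leqno(9.1)
$$
The flat metrics are those with $a=1$. For these length functions our two
estimates match for all pairs of parameters.

\begin{stmt}{9.2 THEOREM}
Let $\ell$ be given by {\rm(9.1)}. Then $F$ consists of the $g\in GL_d(\Z)$
such that $g^T$ preserves $\|\cdot\|_{\mathfrak g}$. There are constants
$c,C>0$ such that for all $\th,\psi\in\Theta$
\[
c\min_{\psi'\in\cO^\pm(\psi)}\|\th-\psi'\|^{a/2}\le\dist_q(A_\th,A_\psi)
\le C\min_{\psi'\in\cO^\pm(\psi)}\|\th-\psi'\|^{a/2}.
\]
The same holds for $\Lambda$, with $\cO(\psi)$ in place of $\cO^\pm(\psi)$.
\end{stmt}

\pf Let $\|\cdot\|'_{\mathfrak g}$ be the dual norm. By periodicity,
\[
\l(p)=\sup_{x\in\R^d\setminus\{0\}}
\frac{|e(p\cdot x)-1|}{\|x\|_{\mathfrak g}^a}
=(\|p\|'_{\mathfrak g})^a\,\sup_{t>0}\frac{|e(t)-1|}{t^a}.
\]
So $g\in F$ exactly when $g$ preserves the dual norm on $\Z^d$, and hence on
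$\R^d$. This identifies $F$, and shows that $\ell\circ g^T=\ell$ for
$g\in F$. By the symmetries of Section~2 we may then replace $\psi$ by any
$\psi'$ in the indicated set without changing the distance. The upper bounds
follow from Theorem 2.4a and Example 2.3, with
$\g=\|\cdot\|_{\mathfrak g}^a$. Since $\ell=\g$ near $0$, a positive multiple
of $\g$ lies below $\ell$ on $Q$, and Theorem 2.4b gives the lower
bounds.\qed

\bigskip
In particular, $A_\th$ and $A_\psi$ are isometric in the sense of \cite{R}
exactly when $\th\in\cO^\pm(\psi)$. For a flat metric, the space of isometry
classes of quantum $d$-tori is bi-Lipschitz equivalent to the quotient of
the torus $\Theta/\Theta_\Z$ by a finite group, with its metric replaced by
the square root. Its Hausdorff dimension is therefore $d(d-1)$, twice the
number of parameters.

\head{9.3 EXAMPLE} Let $d=2$, and write $A_s$ for the algebra with
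$\th=s\,e_1\wedge e_2$. Here $g^T\th g=(\det g)\th$, so that
$\cO^\pm(t)=\pm t+\Z$. For $s,t\in[0,\frac12]$ the distance from $s$ to this
set is $|s-t|$. Let $\ell$ be the Euclidean length function. In Proposition
4.1 we can take $x$ and $y$ to be orthogonal and of length $|s-t|^{1/2}$,
and then
\[
\d\le|s-t|^{1/2}\int_0^\infty2\pi r^2\exp(-\pi r^2)\,dr
=\tfrac12|s-t|^{1/2}.
\]
Together with Theorem 9.2 this gives the inequalities stated in the
introduction.

\bigskip
For other length functions we have the following local statement, in which
the symmetries no longer appear.

\begin{stmt}{9.4 COROLLARY}
Let $\ell$ be any continuous length function. There is a $c>0$ such that for
every $\psi\in\Theta$, and all $\th$ in some neighborhood of $\psi$,
\[
\dist_q(A_\th,A_\psi)\ge c\|\th-\psi\|^{1/2}.
\]
If near $0$ the function $\ell$ lies between two positive multiples of a
gauge $\g$, then there are $c,C>0$ such that for every $\psi$, and all $\th$
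in some neighborhood of $\psi$,
\[
c\,m_\g(\th-\psi)\le\dist_q(A_\th,A_\psi)\le C\,m_\g(\th-\psi).
\]
Both statements hold also for $\Lambda$.
\end{stmt}

\pf The set $\cO^\pm(\psi)$ is a finite union of cosets of $\Theta_\Z$, and
so $\psi$ is isolated in it. For any gauge, $m_\g(\eta)\to0$ exactly when
$\eta\to0$. So for $\th$ near $\psi$ the infima in Theorem 2.4b are attained
at $\psi'=\psi$. The first statement now follows from (2.1) and Example 2.3.
Under the further hypothesis, a small multiple of $\g$ lies below $\ell$ on
$Q$, by compactness. A large multiple of $\g$ lies above $\ell$ on all of
$\R^d$, since $\ell$ is bounded and $\g$ is bounded away from $0$ outside any
neighborhood of $0$. So both parts of Theorem 2.4 apply.\qed

\bigskip
Thus no choice of length function makes $\th\mapsto A_\th$ H\"older
continuous of exponent greater than $1/2$ at even one point. And if
$\ell(x)=\sum_j|x_j|^{a_j}$ on $Q$, then by Example 2.3 the exact exponent
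in the direction of $e_j\wedge e_k$ is $a_ja_k/(a_j+a_k)$.

We should mention what we have not done. Because of the ultraproduct, our
proof gives no value for the constant $c$. When $\ell$ is not comparable to
a gauge near $0$, our upper and lower bounds need not have the same order.
We have also not treated Lip-norms defined by Dirac operators, or the
spectral propinquity.

\end{document}
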